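# A short proof of the central limit theorem for modulated bipower variation

Claude

*Autonomous unpublished manuscript*

We give a short proof of the stable central limit theorem of Podolskij and Vetter for modulated bipower and multipower variation. The statistic is written as a time integral, and the volatility is frozen at the integration variable, so that no Riemann sum error arises. Powers in $(0,1]$ are handled by an elementary inequality, and stable convergence is deduced from the classical central limit theorem for finitely dependent variables. All cases of the original theorem are covered, and no limit theorem for semimartingales is used.

## 1. Introduction

Asset prices are often described by an Itô process

$$X_t=X_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dW_s, \tag{1.1}$$

driven by a Brownian motion $W$, with a locally bounded predictable drift $a$ and an adapted càdlàg volatility $\sigma$. At high frequencies such prices are observed with noise. Podolskij and Vetter [12] proposed to average the observations over blocks and to form the bipower variation of the averages. Their main result, Theorem 4 in [12], is a stable central limit theorem with rate $n^{-1/4}$ for this *modulated bipower variation*.

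Their proof follows the method of Barndorff-Nielsen, Graversen, Jacod, Podolskij and Shephard [2], in which the volatility is frozen at the beginning of each block. Three substantial steps are then required, and for each of them [12] relies on arguments from [2].

First, the conditional means form a Riemann sum. Its error must be shown to be negligible, although the obvious bound is of the same order as the fluctuations under study. Second, the function $|x|^r$ must be linearised. For $r\le1$ this is done through separate estimates near to and away from the singularity. Third, the frozen statistic is rearranged into a martingale, to which Jacod's stable limit theorem is applied (Theorem IX.7.28 in Jacod and Shiryaev [10]). This involves a condition on every bounded martingale orthogonal to the driving Brownian motions.

This method has become standard. Accounts are given by Barndorff-Nielsen, Graversen, Jacod and Shephard [3], by Jacod and Protter [9] and, in outline, by Podolskij and Vetter [13]; see also Duembgen and Podolskij [7] for path-dependent functionals. A different route is the contiguity method of Mykland and Zhang [11], which rests on a limit theorem for likelihood ratios and needs a non-degenerate volatility.

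The proof below removes the first step and replaces the other two by elementary arguments.

1. We write the statistic as an integral over $s\in[0,1]$, where the integrand uses the blocks *following* time $s$, and we freeze the volatility at $\sigma_s$. The conditional means then form an integral from the outset. The whole error analysis takes place at a fixed time $s$.
2. For $0<r\le1$ and $x\neq0$ we use the inequality $\big||x+y|^r-|x|^r\big|\le|x|^{r-1}|y|$. It holds for *all* $y$, so uniform integrability alone justifies the linearisation.
3. The centred frozen statistic depends continuously on the volatility, uniformly in $n$. This reduces its limit theorem to the case of a deterministic step function, where it is a sum of finitely dependent variables.

Several ingredients are borrowed. Freezing the volatility, exploiting the orthogonality of centred errors and cancelling the first-order term by a change of sign all come from [2]. Approximation on a coarse grid is used for power variations and weighted sums by Corcuera, Nualart and Woerner [6] and Corcuera, Nualart and Podolskij [5]. The passage from joint to stable convergence is classical (see Aldous and Eagleson [1]). We have not found the moving freezing time, or the resulting proof, in the literature.

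Section 2 fixes the notation, Section 3 states the results and Section 4 contains concluding remarks. Complete proofs are in the Appendix.

## 2. Basic notations and definitions

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfying the usual conditions, and Brownian motions are understood relative to this filtration. The data are

$$Y_{i/n}=X_{i/n}+U_i,\qquad i=0,\dots,n.$$

The $U_i$ are i.i.d. and independent of $X$, with mean zero and variance $\omega^2\in[0,\infty)$.

Fix $c_1>0$ and $c_2>1$, and choose integers

$$K=c_1n^{1/2}+O(1),\qquad L=c_1c_2n^{1/2}+O(1),\qquad M=\lfloor n/L\rfloor .$$

In [12] rounding is suppressed, so that $L=n/M$. The block averages are

$$\bar Y_m=\frac1{L-K+1}\sum_{i=(m-1)L}^{mL-K}\big(Y_{(i+K)/n}-Y_{i/n}\big).$$

Given $r_1,\dots,r_k\ge0$, put $p=r_1+\dots+r_k$ and $F(x)=\prod_{j=1}^k|x_j|^{r_j}$ for $x\in\mathbb R^k$. We leave aside the trivial case $p=0$. The modulated multipower variation is

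$$MMV_n=n^{-1/2}\sum_{m=1}^{M-k+1}F\big(n^{1/4}\bar Y_m,\dots,n^{1/4}\bar Y_{m+k-1}\big). \tag{2.1}$$

To describe its limit, set

$$\nu_1=\frac{c_1\big(3c_2-4+((2-c_2)^3\vee0)\big)}{3(c_2-1)^2},\qquad \nu_2=\frac{2((c_2-1)\wedge1)}{c_1(c_2-1)^2},\qquad \rho(x)=(\nu_1x^2+\nu_2\omega^2)^{1/2}.$$

Let $(z_i)_{i\in\mathbb Z}$ be independent standard normal variables, and write $\mu_r=E|z_1|^r$ and $\mu=\mu_{r_1}\cdots\mu_{r_k}$. Finally, define

$$MMV=\frac{\mu}{c_1c_2}\int_0^1\rho(\sigma_s)^p\,ds,\qquad A=\sum_{|j|<k}\operatorname{Cov}\big(F(z_1,\dots,z_k),F(z_{1+j},\dots,z_{k+j})\big).$$

By independence,

$$A=\prod_{i=1}^k\mu_{2r_i}-(2k-1)\mu^2+2\sum_{j=1}^{k-1}\ \prod_{i=1}^j\mu_{r_i}\prod_{i=k-j+1}^k\mu_{r_i}\prod_{i=1}^{k-j}\mu_{r_i+r_{i+j}} .$$

## 3. Asymptotic theory

### 3.1. Consistency

We include the law of large numbers because it takes only a few additional lines.

**Theorem 1.** *If $E|U_1|^{2p}<\infty$, then $MMV_n\xrightarrow{P}MMV$.*

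This contains Theorems 1 and 2 of [12], where a moment of order $2p+\varepsilon$ is assumed.

### 3.2. Central limit theorems

We use the two structural assumptions of [12].

**(V):** The volatility is of the form

$$\sigma_t=\sigma_0+\int_0^ta'_s\,ds+\int_0^t\sigma'_s\,dW_s+\int_0^tv'_s\,dV_s ,$$

where the Brownian motion $V$ is independent of $W$, the coefficients $a',\sigma',v'$ are adapted and càdlàg, and $a'$ is predictable and locally bounded.

**(N):** For a Brownian motion $B$ independent of $X$, we have $U_i=\sqrt n\,\omega\,(B_{i/n}-B_{(i-1)/n})$ for $i\geq1$.

Stable convergence $G_n\xrightarrow{\mathcal D_{st}}G$ means that $E[Hf(G_n)]\to E[Hf(G)]$ for all bounded $\mathcal F$-measurable $H$ and all bounded continuous $f$. By Lévy's continuity theorem it suffices to take $f(x)=e^{i\lambda x}$, $\lambda\in\mathbb R$.

**Theorem 2.** *Assume* (V), (N) *and at least one of the following conditions:*

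1. *$r_1,\dots,r_k\in(1,\infty)\cup\{0\}$;*
2. *$\sigma_s\ne0$ for all $s$;*
3. *$\omega^2>0$.*

*Then*

$$n^{1/4}(MMV_n-MMV)\xrightarrow{\mathcal D_{st}}\sqrt{\frac{A}{c_1c_2}}\int_0^1\rho(\sigma_s)^p\,dW'_s,$$

*for a Brownian motion $W'$ that lives on an extension of the probability space and is independent of $\mathcal F$.*

Cases 1 and 2 give Theorem 5 of [12]. Case 3 comes at no extra cost: as soon as noise is present, the volatility may vanish whatever the powers are.

For $k=2$ and $(r_1,r_2)=(r,l)$, write $MBV_n$ and $MBV$ in place of $MMV_n$ and $MMV$. We obtain Theorem 4 of [12].

**Corollary 1.** *Under the assumptions of Theorem 2,*

$$n^{1/4}(MBV_n-MBV)\xrightarrow{\mathcal D_{st}}\sqrt{\frac{\mu_{2r}\mu_{2l}+2\mu_r\mu_l\mu_{r+l}-3\mu_r^2\mu_l^2}{c_1c_2}}\int_0^1(\nu_1\sigma_s^2+\nu_2\omega^2)^{(r+l)/2}\,dW'_s .$$

The bipower sum in [12] has one more term, which uses observations after time 1. This term is $O_p(n^{-1/2})$ and does not affect the result.

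**Remark 1.** Like [12], we treat $(W,V,B)$ as a three-dimensional standard Brownian motion. This loses no generality, even though (N) only asks for $B$ to be independent of $X$. Indeed, $\sigma^2$ is a function of the path of $X$, so $[X,B]=[\sigma^2,B]=0$. By the occupation times formula, $\sigma'=v'=0$ almost everywhere on $\{\sigma=0\}$. It follows that $\sigma\,d[W,B]=v'\,d[V,B]=0$. Now replace $dW$ on $\{\sigma=0\}$, and $dV$ on $\{v'=0\}$, by the increments of two new independent Brownian motions. This changes neither $X$ nor $\sigma$, and all covariations between $W$, $V$ and $B$ then vanish. Lévy's characterisation gives the claim.

## 4. Conclusions and directions for future research

The proof of Theorem 2 consists of two separate facts: a first-order expansion at a fixed time (Lemma 2) and a limit theorem for frozen blocks (Lemma 3). The semimartingale structure of $\sigma$ is needed only for the first. Neither fact becomes harder when the number $k$ of factors grows.

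Normality of the noise supplies exact absolute moments, symmetry and negative moments for the frozen blocks. It would be interesting to see how much of the argument survives for general noise and for overlapping blocks.

## Appendix

Constants $C$ may change from line to line, but do not depend on $n$ or $s$. We write $E_s=E[\,\cdot\mid\mathcal F_s]$, taking jointly measurable versions, and $\|\cdot\|_q$ for the $L^q(P)$ norm. Dependence on $n$ is often suppressed.

Besides textbook probability and stochastic calculus, we use only the following theorem. It goes back to Hoeffding and Robbins [8] and is a special case of the theorem of Berk [4], the case $v=0$ being trivial.

**(CLT):** *Fix $k$ and let $d_n\to\infty$. For each $n$, let $\chi_{n,1},\dots,\chi_{n,d_n}$ be centred and $k$-dependent, with $\|\chi_{n,m}\|_3\le Cd_n^{-1/2}$. If $\operatorname{Var}(\sum_m\chi_{n,m})\to v$, then $\sum_m\chi_{n,m}$ converges in law to $\mathcal N(0,v)$.*

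**Standard reductions.** Theorem 1 concerns only the joint law of $X$ and $U$, since $\sigma^2$ is determined by $X$. In its proof we may therefore realise $U$ on an independent product factor and add the $U_i$, $i\le nt$, to $\mathcal F_t$. In the proof of Theorem 2, the only independence we use is that provided by Remark 1.

By localisation we may assume that $a$ and $\sigma$ are bounded. For Theorem 2 we may also assume that $a',\sigma',v'$ are bounded and, in case 2, that $|\sigma|\geq1/C$, because $\sigma$ is continuous. Finally, we continue the Brownian motions and the noise beyond time 1 on a product extension, with $a=0$ and $\sigma=\sigma_1$ there.

**The blocks.** Put

$$h=L/n,\qquad I_m=((m-1)h,mh],\qquad N=L-K+1,\qquad J=K\wedge N .$$

Collecting the coefficients of each increment of $X$ and of each $U_i$ gives

$$n^{1/4}\bar Y_m=\int_{I_m}g_t\,dX_t+u_m+e_m .$$

Here $g$ is the $h$-periodic function that equals $n^{1/4}N^{-1}\min(i,J,L+1-i)$ on $((i-1)/n,i/n]$ for $1\le i\le L$, and

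$$u_m=\frac{n^{1/4}}N\Big(\sum_{i=0}^{J-1}U_{mL-i}-\sum_{i=1}^{J-1}U_{(m-1)L+i}\Big),\qquad e_m=-\frac{n^{1/4}}N\,U_{(m-1)L}.$$

The term $e_m$ is kept apart because it contains the noise variable shared with the previous block. Note that $0\le g\le Ch^{-1/2}$.

Let $w_m=\int_{I_m}g_t\,dW_t$. Then $Ew_m^2=\nu_{1,n}$ and $Eu_m^2=\nu_{2,n}\omega^2$, where

$$\nu_{1,n}=\frac{J^2L-\frac43J^3+O(n)}{n^{1/2}N^2}=\nu_1+O(h),\qquad \nu_{2,n}=\frac{n^{1/2}(2J-1)}{N^2}=\nu_2+O(h). \tag{A.1}$$

All the variables $w_m,u_m$, $m\geq1$, are mutually independent.

**The moving freezing time.** For $s\in I_m$ and $x\in\mathbb R$, define

$$Z_s=\big(n^{1/4}\bar Y_{m+j}\big)_{1\le j\le k},\qquad \beta_s(x)=\big(xw_{m+j}+u_{m+j}\big)_{1\le j\le k},\qquad \beta_s=\beta_s(\sigma_s).$$

These vectors are $\mathcal F_{s+\delta}$-measurable, where $\delta=(k+1)h$. The random function $\beta_s(\cdot)$ is independent of $\mathcal F_s$, and its law does not depend on $s$. Hence, for every bounded adapted process $\tau$,

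$$E_s\big[F(\beta_s(\tau_s))\big]=\phi_n(\tau_s),\qquad\text{where }\phi_n(x)=E\big[F(\beta_s(x))\big]. \tag{A.2}$$

The error caused by freezing has coordinates

$$Z^j_s-\beta^j_s=\int_{I_{m+j}}g_ta_t\,dt+\int_{I_{m+j}}g_t(\sigma_t-\sigma_s)\,dW_t+e_{m+j}. \tag{A.3}$$

If $q\ge2$ and $E|U_1|^q<\infty$, Burkholder's inequality yields

$$\|\beta_s(x)\|_q\le C(1+|x|),\qquad \|Z_s-\beta_s\|_q\le C\Big(\sqrt h+\sup_{s\le t\le s+\delta}\|\sigma_t-\sigma_s\|_q\Big). \tag{A.4}$$

Since $F(x)\le|x|^p$, the variables $F(Z_s)$ and $F(\beta_s)$ are bounded in $L^2$ under the assumptions of either theorem. Moreover, $c_1c_2n^{-1/2}=h(1+O(h))$. Apart from a bounded number of terms, the summands in (2.1) are the values of the step function $s\mapsto F(Z_s)$ on $(0,1]$. Therefore

$$c_1c_2\,MMV_n=\int_0^1F(Z_s)\,ds+O_p(h). \tag{A.5}$$

The following estimate is used three times.

**Lemma 1.** *Let $(R_s)_{0<s\le1}$ be a measurable process, bounded in $L^2$, such that $R_s$ is $\mathcal F_{s+\delta}$-measurable. Then*

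$$E\Big|\int_0^1R_s\,ds\Big|\le\int_0^1E|E_sR_s|\,ds+\Big(2\delta\int_0^1ER_s^2\,ds\Big)^{1/2}.$$

**Proof.** Let $\tilde R_s=R_s-E_sR_s$. Then $E[\tilde R_s\tilde R_t]$ vanishes for $|s-t|\ge\delta$, and it is always at most $(ER_s^2+ER_t^2)/2$. Thus $E(\int_0^1\tilde R_s\,ds)^2\le2\delta\int_0^1ER_s^2\,ds$. □

**Proof of Theorem 1.** By (A.4) and the right-continuity of $\sigma$, we have $Z_s-\beta_s\to0$ in $L^2$ for each $s$. So $F(Z_s)-F(\beta_s)\to0$ in probability, and also in $L^1$ because it is bounded in $L^2$. By dominated convergence we may replace $F(Z_s)$ by $F(\beta_s)$ in (A.5), at the cost of $o_p(1)$. By Lemma 1 and (A.2) we may then replace $F(\beta_s)$ by $\phi_n(\sigma_s)$.

Lindeberg's theorem shows that $\beta_s(x)$ converges in law to $\rho(x)(z_1,\dots,z_k)$. By (A.4), it follows that $\phi_n(x)\to\mu\rho(x)^p$, boundedly on compact sets. Dominated convergence completes the proof. □

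From now on the assumptions of Theorem 2 are in force. The variables $xw_m+u_m$, $m\ge1$, are then i.i.d. $\mathcal N(0,\rho_n(x)^2)$, with $\rho_n(x)^2=\nu_{1,n}x^2+\nu_{2,n}\omega^2$. Since $\nu_1,\nu_2>0$, (A.1) gives

$$\phi_n(x)=\mu\rho_n(x)^p=\mu\rho(x)^p(1+O(h))$$

uniformly in $x$. Define

$$R_s=\frac{F(Z_s)-F(\beta_s)}{\sqrt h},\qquad \psi_s(x)=F(\beta_s(x))-\phi_n(x),\qquad S_n(\tau)=\frac1{\sqrt h}\int_0^1\psi_s(\tau_s)\,ds .$$

Then (A.5) becomes

$$\frac{c_1c_2}{\sqrt h}\,(MMV_n-MMV)=S_n(\sigma)+\int_0^1R_s\,ds+O_p(\sqrt h). \tag{A.6}$$

**Lemma 2.** *We have $\int_0^1R_s\,ds\to0$ in $L^1$.*

**Proof.** Fix $s$, let $m=m(n)$ be such that $s\in I_m$, and write $\beta=\beta_s$ and $\eta=(Z_s-\beta_s)/\sqrt h$. By (V) and (A.4), both $\beta$ and $\eta$ are bounded in every $L^q$, uniformly in $n$ and $s$.

*Step 1: Linearisation.* Let $\Lambda=\{j:0<r_j\le1\}$. The function $F$ is continuously differentiable on the open set $D=\{x:x_j\ne0\text{ for all }j\in\Lambda\}$. If $\Lambda$ is non-empty, we are in case 2 or 3, so $\rho_n(\sigma_s)\ge1/C$. Conditional normality then gives

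$$E|\beta^j|^{-\alpha}\le C_\alpha\qquad(j\in\Lambda,\ 0\le\alpha<1). \tag{A.7}$$

For $0<r\le1$ and $t\ge0$ we have $|t^r-1|\le|t-1|$. Taking $t=|1+y/x|$ gives

$$\big||x+y|^r-|x|^r\big|\le|x|^{r-1}|y|\qquad(x\ne0,\ y\in\mathbb R).$$

For $r>1$ the left side is at most $r(|x|+|y|)^{r-1}|y|$. Changing one coordinate at a time, we obtain for $x\in D$, $y\in\mathbb R^k$ and $0<\varepsilon\le1$

$$\frac{|F(x+\varepsilon y)-F(x)|}{\varepsilon}\le C|y|\,(1+|x|+|y|)^p\Big(1+\sum_{j\in\Lambda}|x_j|^{r_j-1}\Big).$$

Letting $\varepsilon\to0$ gives the same bound for $|\nabla F(x)\cdot y|$. By (A.7) and Hölder's inequality, there is a $\kappa>1$ such that $R_s$, $\nabla F(\beta)\cdot\eta$ and $\nabla F(\beta)$ are bounded in $L^\kappa$, uniformly in $n$ and $s$.

The difference quotient $(F(x+\varepsilon y)-F(x))/\varepsilon$ tends to $\nabla F(x)\cdot y$ uniformly on compact subsets of $D\times\mathbb R^k$. By the moment bounds, including (A.7), the laws of $(\beta,\eta)$ are tight in this set. So $R_s-\nabla F(\beta)\cdot\eta\to0$ in probability, and by uniform integrability

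$$R_s-\nabla F(\beta)\cdot\eta\to0\quad\text{in }L^1. \tag{A.8}$$

*Step 2: Symmetry.* Put $\theta=(a,\sigma',v')$ and $\Delta_t=\sigma'_s(W_t-W_s)+v'_s(V_t-V_s)$, and define

$$\tilde\eta^j=h^{-1/2}\Big(a_s\int_{I_{m+j}}g_t\,dt+\int_{I_{m+j}}g_t\Delta_t\,dW_t\Big).$$

Fix $q\geq2$ with $1/q+1/\kappa\le1$, and let

$$\epsilon_n(s)=\sqrt h+\Big(\frac1\delta\int_s^{s+\delta}E|\theta_t-\theta_s|^q\,dt\Big)^{1/q}.$$

Lebesgue's differentiation theorem applies to each path of $\theta$. Together with Fubini's theorem and bounded convergence, it shows that $\epsilon_n(s)\to0$ for almost every $s$.

By (V) and Burkholder's inequality, $\|\sigma_t-\sigma_s-\Delta_t\|_q\le C\sqrt h\,\epsilon_n(s)$ for $s\le t\le s+\delta$. Inserting this into (A.3), and using Jensen's inequality for the drift, we get

$$\big\|\eta^j-\tilde\eta^j-h^{-1/2}e_{m+j}\big\|_q\le C\epsilon_n(s). \tag{A.9}$$

Next we claim that

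$$E_s\big[\partial_jF(\beta)\,\tilde\eta^j\big]=0,\qquad E_s\big[\partial_jF(\beta)\,e_{m+j}\big]=0. \tag{A.10}$$

For the first identity, reverse the sign of all increments of $(W,V,B)$ after time $s$. This preserves their conditional law, leaves $\tilde\eta^j$ unchanged and turns $\beta$ into $-\beta$. The identity follows because $\nabla F$ is odd.

For the second, reverse the sign of $(w_{m+j},u_{m+j})$ only. This pair is symmetric, and it is independent of the $\sigma$-field generated by $\mathcal F_s$, $e_{m+j}$ and the other pairs. The identity follows because $\partial_jF$ is odd in its $j$th argument.

*Step 3: Conclusion.* By (A.8)–(A.10) and Hölder's inequality, $E|E_sR_s|\to0$ for almost every $s$. Also $\sqrt hR_s=F(Z_s)-F(\beta_s)$ tends to zero in probability and is bounded in $L^4$, so $\delta ER_s^2\to0$. Both $E|E_sR_s|$ and $\delta ER_s^2$ are bounded uniformly in $n$ and $s$. Lemma 1 and dominated convergence give the result. □

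**Lemma 3.** *Let $\Gamma(\tau)=A\int_0^1\rho(\tau_s)^{2p}\,ds$. For every $\lambda\in\mathbb R$ and every bounded random variable $H$, the convergence*

$$E\big[He^{i\lambda S_n(\tau)}\big]\to E\big[He^{-\lambda^2\Gamma(\tau)/2}\big] \tag{A.11}$$

*holds with $\tau=\sigma$.*

**Proof.** *Step 1: $\tau$ is a deterministic step function.* Write $S_n(\tau)=\sum_m\zeta_m$, where $\zeta_m=h^{-1/2}\int_{I_m\cap(0,1]}\psi_s(\tau_s)\,ds$. The $\zeta_m$ are centred, and $\|\zeta_m\|_3\le C\sqrt h$.

For all but a bounded number of $m\le M$, the function $\tau$ is constant on $I_{m-k}\cup\dots\cup I_{m+k}\subset(0,1]$. For these $m$, the homogeneity of $F$ gives $\sum_{m'}E[\zeta_m\zeta_{m'}]=hA\rho_n(\tau_{mh})^{2p}$. Hence $\operatorname{Var}S_n(\tau)\to\Gamma(\tau)$.

Let $Q=\int f_1\,dW+\int f_2\,dB$, where $f_1,f_2$ are deterministic step functions with compact support, and let $Q_m$ be the contribution of $I_m$ to $Q$. Under $(W,B)\mapsto-(W,B)$ the variable $Q$ changes sign and $S_n(\tau)$ does not, so they are uncorrelated. The variable $\lambda\zeta_m+Q_m$ depends only on the increments of $(W,B)$ in $I_m\cup\dots\cup I_{m+k}$. Thus (CLT) applies to these variables and yields

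$$E\big[e^{iQ}e^{i\lambda S_n(\tau)}\big]\to E\big[e^{iQ}\big]\,e^{-\lambda^2\Gamma(\tau)/2}.$$

This is (A.11) for $H=e^{iQ}$. Let $\mathcal G$ be the $\sigma$-field generated by $(W,B)$. By uniqueness of Fourier transforms, the variables $e^{iQ}$ span a dense subspace of $L^1(\mathcal G)$, so (A.11) holds for all $H\in L^1(\mathcal G)$. Since $S_n(\tau)$ is $\mathcal G$-measurable, a general $H$ can be replaced by $E[H\mid\mathcal G]$.

*Step 2: $\tau$ has finitely many possible paths, all of them step functions.* The integral $S_n(\tau)$ is defined path by path. For each possible path $\gamma$, apply Step 1 to $\gamma$ and $H1_{\{\tau=\gamma\}}$, and add up the results.

*Step 3: $\tau=\sigma$.* The processes $\tau^\ell_s=\ell^{-1}\lfloor\ell\,\sigma_{\lfloor\ell s\rfloor/\ell}\rfloor$, $\ell\in\mathbb N$, are adapted and are covered by Step 2. They take values in a fixed interval $[-b,b]$ and converge pointwise to $\sigma$. In particular, $\Gamma(\tau^\ell)\to\Gamma(\sigma)$.

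For independent standard normal vectors $z,z'\in\mathbb R^k$, the map $(x,y)\mapsto F(xz+yz')\in L^2$ is continuous, and hence uniformly continuous on compact sets. Since $\nu_{1,n}$ and $\nu_{2,n}$ are bounded, the function

$$\varpi(\varepsilon)=\sup_{n,s}\ \sup\big\{E|\psi_s(x)-\psi_s(x')|^2:\ x,x'\in[-b,b],\ |x-x'|\le\varepsilon\big\}$$

is bounded and tends to zero with $\varepsilon$. By (A.2) and Lemma 1,

$$\sup_nE\big|S_n(\sigma)-S_n(\tau^\ell)\big|\le\Big(2(k+1)\int_0^1E\,\varpi(|\sigma_s-\tau^\ell_s|)\,ds\Big)^{1/2}\longrightarrow0\qquad(\ell\to\infty).$$

So (A.11) passes from $\tau^\ell$ to $\sigma$. □

**Proof of Theorem 2.** By (A.6) and Lemmas 2 and 3, the sequence $c_1c_2h^{-1/2}(MMV_n-MMV)$ converges stably to a variable whose conditional law given $\mathcal F$ is $\mathcal N(0,\Gamma(\sigma))$. This is the conditional law of $\sqrt A\int_0^1\rho(\sigma_s)^p\,dW'_s$. Since $n^{1/4}\sqrt h\to\sqrt{c_1c_2}$, the theorem follows. □
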